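\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Gronwall's problem for curvilinear webs:\\ algebraicity of equivalences and uniqueness of linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\trdeg}{\operatorname{trdeg}}

\begin{abstract}
\noindent We study in how many ways a web of curves in $\C^n$, $n\ge 3$, can be mapped to a web of straight lines. We prove that:

1) an equivalence between non-parallelizable linear $(n+1)$-webs is algebraic, of degree bounded in terms of $n$, and is projective unless the lines of the web belong to an algebraic complex of bounded degree,

2) a linear web formed by all $2^n-1$ characteristic directions of a non-degenerate linearization has exactly two linearizations, with a single exception.\\
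The first result follows from a bound on the transcendence degree of a map preserving bracket-generating foliations with algebraic leaves. The foliations themselves may be transcendental.
\end{abstract}

\section{Introduction}

A {\bf curvilinear $d$-web} in a domain of $\C^n$ consists of $d$ holomorphic foliations by curves with pairwise distinct tangent directions. For an $(n+1)$-web we always require that any $n$ of these directions be independent. The web is {\bf linear} if its leaves are pieces of straight lines; each foliation is then a {\bf congruence} of lines. A local biholomorphism taking a web to a linear one is a {\bf linearization}. Linearizations that differ by a projective transformation are identified.

In the plane, a 4-web has at most one linearization \cite{Ka}, whereas the web of three parallel pencils has infinitely many. Gronwall \cite{Gr} conjectured in 1912 that this web is the only 3-web with more than one. For any other planar 3-web there are at most 15 linearizations \cite{GMS}, and the conjecture holds in the presence of an infinitesimal symmetry \cite{Ag}.

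This paper deals with the same problem in dimension $n\ge3$, where the place of planar 3-webs is taken by $(n+1)$-webs. Such a web is {\bf parallelizable} if in some coordinates $u_1,\dots,u_n$ it is tangent to the vector fields
$$
\partial_{u_1},\ \dots,\ \partial_{u_n},\ \ \partial_{u_1}+\dots+\partial_{u_n}.
$$

\begin{example}\label{cube}{\rm
The {\bf cube web} is tangent to the $2^n-1$ fields $\sum_{i\in I}\partial_{u_i}$, where $\emptyset\ne I\subset\{1,\dots,n\}$. It is linearized by each of the maps
\begin{equation}\label{Es}
E_s(u)=\left(\frac{e^{su_1}-1}{s},\dots,\frac{e^{su_n}-1}{s}\right),\qquad s\in\C,\quad E_0(u)=u.
\end{equation}
In particular, a parallelizable web has infinitely many linearizations, and the transition maps between them are in general transcendental.}
\end{example}

\begin{example}\label{inversion}{\rm
Let $q=x_1x_2+x_3^2+\dots+x_n^2$. The inversion $x\mapsto x/q(x)$ takes null lines of $q$ to lines. Put $v=-h^2\partial_{x_1}+\partial_{x_2}+h\partial_{x_3}$, where $h$ is any solution of $v(h)=0$ with $h\,h_{x_2}\ne0$. The trajectories of $v$ are null lines, and the vectors $v$, $\partial_{x_2}$, $[\partial_{x_2},v]$ are independent. Add $n-1$ generic constant null vectors to $v$ and $\partial_{x_2}$. We get a linear $(n+1)$-web that is not parallelizable and has a non-projective linearization.}
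\end{example}

Thus the literal analogue of Gronwall's conjecture is false. In Example \ref{inversion}, however, the map is algebraic, although the web depends on an arbitrary function. Moreover, the lines of the web belong to a {\bf complex}, i.e. to an algebraic hypersurface in the Grassmannian of lines.

\medskip

\noindent Our aim is {\it to show that for $n\ge 3$ uniqueness can fail only in these two ways:
\begin{enumerate}
\item either the $(n+1)$-web is parallelizable,
\item or the transition map is algebraic and the web lies in a complex, both of degree bounded in terms of $n$.
\end{enumerate}}

This is Theorem \ref{gronwall}. Its algebraicity part holds for webs whose leaves are arbitrary algebraic curves (Theorem \ref{bounded}). The same method shows that, in any dimension, a map taking three generic congruences of lines to lines is projective (Theorem \ref{three}). We also count linearizations for the largest webs that a non-degenerate map can keep straight. These have $2^n-1$ foliations, and the number is exactly two unless the web is the cube web (Theorem \ref{two}).

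The proof of algebraicity compares two lifts of a covector to K\"ahler differentials, one through the source coordinates and one through the target coordinates. The map is algebraic exactly when the lifts agree. We show that they agree on every covector annihilating a bracket-generating subweb (Theorem \ref{trdeg}).

The closest earlier result is due to Hwang \cite{Hw}, who continued his work with Mok \cite{HM}. He considers webs induced by {\it algebraic families} of curves on projective varieties. He proves that a local equivalence is algebraic if the web is bracket-generating and each foliation forms a non-integrable pair with another one. In Gronwall's problem the individual leaves are algebraic, but the families are arbitrary analytic ones. In this generality Hwang's conditions do not suffice (Example \ref{nweb}). The separate algebraicity theorem of Sharipov and Sukhov \cite{SS} also concerns algebraic families, and it assumes that the map is algebraic on each curve. Maps that keep straight all lines in finitely many fixed directions were studied by Artstein-Avidan and Slomka \cite{AS}.

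Other versions of the problem have been considered. Webs of at least $n+2$ foliations by hypersurfaces have at most one linearization \cite{Pi,GL}, and Pirio \cite{Pi} posed Gronwall's question for $n+1$ such foliations. Wang \cite{Wa} formulated a Legendrian version. For the classical theory of webs see \cite{BB}.

All objects are holomorphic germs unless stated otherwise. When convenient, we move the base point to a nearby general point.

\section{K\"ahler differentials and first integrals}

In this section we attach to each foliation with algebraic leaves a space of K\"ahler differentials, and prove that for a bracket-generating family these spaces have zero intersection. The use of Lie derivatives of K\"ahler differentials in transcendence questions goes back to Ax \cite{Ax}.

By a {\bf differential field} we mean an algebraically closed field $K$ of characteristic zero with $n$ commuting, $K$-linearly independent derivations. Let $k$ be the field of constants and $T$ the $K$-span of the derivations. Each $a\in K$ has a differential $da\in T^*$. A tuple $x=(x_1,\dots,x_n)\in K^n$ is a {\bf coordinate system} if $dx_1,\dots,dx_n$ is a basis of $T^*$. The main example is the algebraic closure of the field of meromorphic germs on $\C^n$, with $k=\C$.

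A {\bf foliation} is a $K$-subspace $F\subset T$ closed under brackets. Its first integrals form an algebraically closed subfield
$$
K_F=\{a\in K:\ v(a)=0\ \text{ for all } v\in F\}.
$$
A family of foliations is {\bf bracket-generating} if $T$ is the only foliation containing all of them.

\begin{definition}\label{leaves}
A foliation $F$ has algebraic leaves in the coordinates $x$ if
$$\trdeg K_F(x)/K_F\le\dim F.$$
If $\dim F=1$, we say that the leaves have degree at most $e$ when any two of the $x_j$ satisfy a non-trivial polynomial equation of degree at most $e$ over $K_F$.
\end{definition}

\begin{lemma}\label{baire}
Suppose each leaf of a holomorphic foliation of a domain in $\C^n$ is an open subset of an algebraic variety. Then the foliation has algebraic leaves in the sense of Definition \ref{leaves}. If these varieties are curves of degree at most $e$, the leaves have degree at most $e$.
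\end{lemma}
{\it Proof:} Let $r$ be the dimension of the leaves. Take coordinates $(z,w)$ on a polydisc in which the leaves are $z=const$. Fix $r+1$ of the functions $x_j$ and consider their monomials of degree at most $e$. Let $A_e$ be the set of those $z$ for which the monomials are linearly dependent as functions of $w$. It is analytic, being defined by minors of the matrix of their Taylor coefficients in $w$.

The sets $A_e$ cover the $z$-polydisc, so one of them is the whole polydisc. For curves of degree at most $e$ this holds for the given $e$. The matrix then has a non-zero kernel vector with entries meromorphic in $z$. This vector is the required equation over $K_F$. \hfill $\Box$\\

Let $D:K\to\Omega=\Omega_{K/k}$ be the universal derivation. Recall that elements of $K$ are algebraically independent over $k$ iff their images under $D$ are linearly independent over $K$. Restriction to $T$ gives a linear map
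$$
\pi:\Omega\to T^*,\qquad \pi(Da)=da.
$$
For a foliation $F$ let $\Omega_F\subset\Omega$ be the $K$-span of $DK_F$. In characteristic zero we have
$$
\Omega_F=K\otimes_{K_F}\Omega_{K_F/k},\qquad \Omega/\Omega_F=\Omega_{K/K_F}.
$$
Put
$$
\mathcal C=\ker\pi,\qquad \mathcal C_F=\mathcal C\cap\Omega_F .
$$
A coordinate system $x$ lifts each covector $\alpha=\sum\alpha_j\,dx_j$ to $\alpha_x=\sum\alpha_j\,Dx_j\in\Omega$.

\begin{lemma}\label{conormal}
Suppose $F$ has algebraic leaves in the coordinates $x$. If $\alpha\in T^*$ vanishes on $F$, then $\alpha_x\in\Omega_F$. In particular, the differentials of first integrals span the annihilator of $F$.
\end{lemma}
{\it Proof:} The linear map $T^*\to\Omega_{K/K_F}$ induced by $\alpha\mapsto\alpha_x$ has rank $\trdeg K_F(x)/K_F$. So its kernel has dimension at least $n-\dim F$. If $\alpha$ is in the kernel, then $\alpha=\pi(\alpha_x)$ is a combination of differentials of first integrals and vanishes on $F$. By dimension, the kernel is the whole annihilator of $F$. \hfill $\Box$\\

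Each $v\in T$ acts on $\Omega$ by the Lie derivative
$$\mathcal L_v(b\,Da)=v(b)\,Da+b\,D(v(a)).$$

\begin{lemma}\label{descent}
Let $F$ be a foliation with algebraic leaves in some coordinates.
\begin{enumerate}
\item The space $\mathcal C_F$ is stable under $\mathcal L_v$ for all $v\in T$.
\item A $K$-subspace $\mathcal E\subset\Omega_F$ that is stable under $\mathcal L_v$ for all $v\in F$ is spanned by $\mathcal E\cap\Omega_{K_F/k}$.
\end{enumerate}
\end{lemma}
{\it Proof:} 1. For $\omega\in\mathcal C$, $v,w\in T$ and $c\in K$ one has
$$
(\mathcal L_v\omega)(w)=v(\omega(w))-\omega([v,w])=0,\qquad
\mathcal L_{cv}\omega=c\mathcal L_v\omega+\omega(v)Dc=c\mathcal L_v\omega .
$$
Thus $\mathcal C$ is stable, and it suffices to find a basis of $T$ whose elements preserve $K_F$.

Using Lemma \ref{conormal}, choose coordinates $z_1,\dots,z_n$ of which the first $n-\dim F$ lie in $K_F$. Let $w_1,\dots,w_n\in T$ be the basis dual to $dz_1,\dots,dz_n$. These derivations commute, since their brackets lie in $T$ and kill all $z_j$. The last $\dim F$ of them span $F$. Hence each $w_j$ preserves $K_F$.

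2. Fix a basis of $\Omega_{K_F/k}$ over $K_F$. For $v\in F$ the operator $\mathcal L_v$ differentiates the coefficients with respect to this basis. The space $\mathcal E$ is spanned by its non-zero elements of minimal support. Scale such an element $\omega$ so that one coefficient is 1. Then $\mathcal L_v\omega\in\mathcal E$ has smaller support and so vanishes. Therefore all coefficients of $\omega$ lie in $K_F$. \hfill $\Box$\\

The next lemma is a field-theoretic form of the familiar argument with chains of subvarieties (compare \cite{Ca}). We need it for fields of infinite transcendence degree.

\begin{lemma}\label{chain}
Let $K_1,\dots,K_m$ be algebraically closed subfields of $K$ with intersection $k$. Suppose a $K$-subspace $\mathcal E\subset\Omega$ is spanned by $\mathcal E\cap\Omega_{K_i/k}$ for each $i$. Then $\mathcal E=0$.
\end{lemma}
{\it Proof:} Let $U$ be an algebraically closed extension of $K$ of infinite transcendence degree over $K$. Let $G$ be the group generated by the groups ${\rm Aut}(U/K_i)$. Each $\sigma\in G$ defines a semilinear map
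$$
\sigma_*:\Omega\to\Omega_{U/K},\qquad b\,Da\mapsto\sigma(b)\,D_{U/K}\,\sigma(a).
$$
This map is zero for $\sigma={\rm id}$. If $\tau\in{\rm Aut}(U/K_i)$, then $(\sigma\tau)_*$ and $\sigma_*$ agree on $\Omega_{K_i/k}$, hence on a spanning set of $\mathcal E$. By induction on the word length,
\begin{equation}\label{killed}
\sigma_*\mathcal E=0\quad\text{for all }\sigma\in G.
\end{equation}

Write a given $\omega\in\mathcal E$ as $\sum_{j=1}^s c_j\,Da_j$, where $a=(a_1,\dots,a_s)$ is algebraically independent over $k$. Choose $\sigma\in G$ so that, for $b=\sigma(a)$, the number $\trdeg K(b)/K$ is maximal. Let $Z\subset U^s$ be the smallest variety defined over $K$ that contains $b$. Let $Z_i\supset Z$ be the smallest one defined over $K_i$. It is irreducible over $U$, because $K_i$ is algebraically closed.

Take a point $b'\in U^s$ that is generic on $Z_i$ over $K$. The points $b$ and $b'$ satisfy the same equations over $K_i$, so $b'=\tau(b)$ for some $\tau\in{\rm Aut}(U/K_i)$. By maximality,
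$$\dim Z_i=\trdeg K(b')/K\le\dim Z.$$
Thus $Z=Z_i$ for every $i$. The smallest field of definition of $Z$ therefore lies in $\bigcap K_i=k$. Since $b$ is algebraically independent over $k$, we get $Z=U^s$.

It follows that the forms $D_{U/K}b_j$ are linearly independent. Now (\ref{killed}) gives $\sigma(c_j)=0$ for all $j$, i.e. $\omega=0$. \hfill $\Box$

\begin{proposition}\label{vanishing}
Let $F_1,\dots,F_m$ be a bracket-generating family of foliations with algebraic leaves. Then $\mathcal C_{F_1}\cap\dots\cap\mathcal C_{F_m}=0$.
\end{proposition}
{\it Proof:} Call the intersection $\mathcal E$. By part 1 of Lemma \ref{descent} it is stable under all Lie derivatives. By part 2 it is spanned by $\mathcal E\cap\Omega_{K_{F_i}/k}$ for each $i$. A common first integral of the $F_i$ is killed by their brackets, hence is constant. So Lemma \ref{chain} applies. \hfill $\Box$

\section{Algebraicity of equivalences}

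Let $x$ and $y$ be two coordinate systems in a differential field. In the geometric situation $y=f(x)$ for a local biholomorphism $f$, and we keep this notation in general. We call $f$ {\bf algebraic} if each $y_j$ is algebraic over $k(x)$. It has {\bf degree at most $N$} if each $y_j$ satisfies a non-trivial equation $P_j(x,y_j)=0$ of total degree at most $N$ with constant coefficients.

\subsection{Transcendence degree}

Define a linear map
$$
\theta:T^*\to\mathcal C,\qquad \theta(\alpha)=\alpha_x-\alpha_y .
$$
Its kernel is isomorphic to the intersection of the spans of $Dx_1,\dots,Dx_n$ and of $Dy_1,\dots,Dy_n$. Therefore
\begin{equation}\label{rank}
{\rm rank}\,\theta=\trdeg k(x,y)/k(x).
\end{equation}
If $F$ has algebraic leaves in both coordinate systems, Lemma \ref{conormal} gives
\begin{equation}\label{thetaF}
\alpha|_F=0\ \Longrightarrow\ \theta(\alpha)\in\mathcal C_F .
\end{equation}

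\begin{theorem}\label{trdeg}
Let $F_1,\dots,F_m$ be a bracket-generating family of foliations, of arbitrary dimensions, with algebraic leaves in both $x$ and $y$. Then $\theta$ vanishes on the annihilator of $F_1+\dots+F_m$. In particular,
$$
\trdeg k(x,y)/k(x)\le\dim(F_1+\dots+F_m).
$$
\end{theorem}
{\it Proof:} Combine (\ref{thetaF}), Proposition \ref{vanishing} and (\ref{rank}). \hfill $\Box$\\

\noindent{\bf Remark.} The directions produced by brackets do not enter the bound. This resembles Chevalley's theorem that a linear Lie algebra and its algebraic hull have the same derived algebra \cite{Ch}.

\subsection{A criterion for curvilinear webs}

Consider a web tangent to vector fields $v_1,\dots,v_d$, and let $\Delta\subset T$ be their span. Call two indices $i,j$ {\bf linked} if some hyperplane of $\Delta$ spanned by web directions contains neither $v_i$ nor $v_j$. The classes of the equivalence relation generated by linking are the {\bf components} of the web.

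\begin{theorem}\label{criterion}
Suppose a curvilinear web has algebraic leaves in both $x$ and $y=f(x)$. Suppose that each component contains an index $i$ such that $v_i$ lies outside the span of some bracket-generating subweb. Then $f$ is algebraic.
\end{theorem}
{\it Proof:} Write $\mathcal C_i$ for the space $\mathcal C_F$ of the foliation $F=Kv_i$. Call $i$ {\it tame} if $\theta(T^*)\subset\mathcal C_i$. The whole web is bracket-generating, so by Proposition \ref{vanishing} and (\ref{rank}) it suffices to prove that all indices are tame.

Observe that $i$ is tame as soon as there is a covector $\alpha$ with
\begin{equation}\label{tame}
\theta(\alpha)=0,\qquad\alpha(v_i)\ne0.
\end{equation}
Indeed, every covector is then the sum of a multiple of $\alpha$ and a covector vanishing on $v_i$, and (\ref{thetaF}) applies to the latter. By the hypothesis and Theorem \ref{trdeg}, each component contains an index satisfying (\ref{tame}).

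Now let $i$ be tame and linked to $j$ by a hyperplane $H\subset\Delta$. Choose $\alpha$ that vanishes on $H$ but not on $\Delta$. By (\ref{thetaF}), $\theta(\alpha)\in\mathcal C_l$ whenever $v_l\in H$. Also $\theta(\alpha)\in\mathcal C_i$, since $i$ is tame. These $v_l$ together with $v_i$ span $\Delta$, so they form a bracket-generating subweb. Proposition \ref{vanishing} gives $\theta(\alpha)=0$. As $\alpha(v_j)\ne0$, the index $j$ is tame. \hfill $\Box$

\subsection{The case of $(n+1)$-webs}

For an $(n+1)$-web tangent to $v_0,\dots,v_n$, let $H_{ij}$ be the hyperplane distribution spanned by the $v_l$ with $l\ne i,j$.

\begin{lemma}\label{parallel}
Let $n\ge3$. If all the distributions $H_{ij}$ of a holomorphic $(n+1)$-web are integrable, then the web is parallelizable.
\end{lemma}
{\it Proof:} Take first integrals $u_i$ of $H_{0i}$, $i=1,\dots,n$, as coordinates. Then $v_i$ is proportional to $\partial_{u_i}$, and $v_0=\sum a_i\partial_{u_i}$ with all $a_i\ne0$. Integrability of $H_{ij}=\ker(a_jdu_i-a_idu_j)$ means that $a_i/a_j$ depends only on $u_i,u_j$.

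Hence $g_i=\partial_{u_i}\log(a_i/a_j)$ is the same for all $j\ne i$. There are at least two such $j$, so $g_i$ is a function of $u_i$ alone. Choose $b_i(u_i)$ with $(\log b_i)'=g_i$. Then all ratios $(a_i/b_i):(a_j/b_j)$ are constant. Suitable constant multiples of $\int du_i/b_i$ are the required coordinates. \hfill $\Box$

\begin{theorem}\label{bounded}
For $n\ge3$ and $e\ge 1$ there is a number $N(n,e)$ with the following property. Let $f$ be an equivalence between non-parallelizable $(n+1)$-webs in $\C^n$ whose leaves are pieces of algebraic curves. Then $f$ is algebraic. If the curves have degree at most $e$, then $f$ has degree at most $N(n,e)$.
\end{theorem}
{\it Proof:} By Lemmas \ref{baire} and \ref{parallel} it suffices to treat an $(n+1)$-web in an arbitrary differential field, assuming that it has algebraic leaves in $x$ and $y$ and that some $H_{ij}$ is not closed under brackets.

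{$\bullet$ \it Algebraicity.} Any two indices $l,m$ are linked by $H_{lm}$, so the web has one component. The subweb spanning the non-integrable hyperplane $H_{ij}$ is bracket-generating, and $v_i\notin H_{ij}$. Theorem \ref{criterion} applies.

{$\bullet$ \it Degree.} We use ultraproducts, a standard way of obtaining uniform bounds (see \cite{DS}). Suppose that for each $\nu\in\mathbb N$ there are a differential field $K^{(\nu)}$ and data $x,y,v_0,\dots,v_n$ as above, with leaves of degree at most $e$, for which $f$ is not of degree at most $\nu$.

For fixed $n$ and $e$ the hypotheses on the data are first-order statements in the language of differential fields. For fixed $N$, so is the statement that $f$ is not of degree at most $N$, and it holds in $K^{(\nu)}$ for all $\nu\ge N$. By \L o\'s's theorem, in a non-principal ultraproduct of the $K^{(\nu)}$ the hypotheses hold and $f$ is not algebraic. This contradicts the first part. \hfill $\Box$

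\begin{corollary}
Let $n\ge3$, and let $f$ be a $C^\infty$ equivalence between real linear $(n+1)$-webs of class $C^\infty$. Suppose that some $H_{ij}=\ker\alpha$ satisfies $\alpha\wedge d\alpha\ne0$ everywhere. Then $f$ is algebraic of degree at most $N(n,1)$ near each point of a dense open set.
\end{corollary}
{\it Proof:} Taylor series at any point give data in a differential field to which the previous proof applies. Fix $j$ and let $\mu$ be the vector of all monomials in $x,y_j$ of degree at most $N(n,1)$. At each point, $\mu$ and all its derivatives span a proper subspace. Its dimension is lower semicontinuous, hence locally constant on a dense open set. There the subspaces form a smooth bundle closed under differentiation, so they are locally constant. Thus the components of $\mu$ locally satisfy a linear relation. \hfill $\Box$\\

The number $n+1$ in Theorem \ref{bounded} cannot be lowered.

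\begin{example}\label{nweb}{\rm
Take coordinates $t,z_2,\dots,z_n$, distinct constants $c_j$ and any function $\varphi$ with $\varphi'\neq 0$. The map
$$
t\mapsto\varphi(t),\qquad z_j\mapsto\frac{\varphi(t)-c_j}{t-c_j}\,z_j
$$
preserves each line of the congruence tangent to $v=\partial_t+\sum\frac{z_j}{t-c_j}\partial_{z_j}$. It is linear on the hyperplanes $t=const$. So it also keeps straight the trajectories of $n-1$ independent constant fields $w=\sum w_j\partial_{z_j}$, which we choose with all $w_j\ne0$.

The iterated brackets of $v$ with $w$ are non-zero multiples of $\sum w_j(t-c_j)^{-m}\partial_{z_j}$. Hence each pair $v,w$ is bracket-generating. This $n$-web satisfies both conditions of \cite{Hw}, and yet the map may be transcendental.}
\end{example}

\section{Uniqueness of linearization}

We now pass from algebraic maps to projective ones. We use the classical fact that a local biholomorphism of $\C^n$, $n\ge2$, taking all lines to lines is projective.

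\begin{lemma}\label{complex}
Suppose a non-projective algebraic map $f$ of degree at most $N$ takes a linear web to a linear web. Then all lines of the first web belong to a complex whose degree is bounded in terms of $n$ and $N$.
\end{lemma}
{\it Proof:} Since $f$ is not projective, some component $\Phi(x,v)$ of $df_x(v)\wedge d^2f_x(v,v)$ is not identically zero. It vanishes when $v$ is a web direction at $x$.

Choose affine coordinates so that $\Phi(0,\cdot)\ne0$ and the hyperplane $x_1=0$ is transverse to the web. Write lines as $t\mapsto(t,a+tb)$ with $a,b\in\C^{n-1}$, and put
$$\phi(a,b)=\Phi((0,a),(1,b)).$$
This holomorphic function is not identically zero and vanishes on the lines of the web. It is obtained from $f$ by differentiation, arithmetic operations and restriction to a hyperplane. Hence it satisfies an irreducible equation $R(a,b,\phi)=0$ of degree bounded in terms of $n$ and $N$.

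As $\phi\not\equiv0$, the polynomial $R(a,b,0)$ is non-zero. It vanishes on the lines of the web. The entries of $a$ and $b$ are ratios of Pl\"ucker coordinates, so it defines the required complex. \hfill $\Box$

\begin{theorem}\label{gronwall}
For each $n\ge3$ there is a constant $c(n)$ such that, for every equivalence $f:W\to W'$ of linear $(n+1)$-webs in $\C^n$, at least one of the following holds:
\begin{enumerate}
\item $f$ is projective,
\item $W$ is parallelizable,
\item $f$ is algebraic of degree at most $c(n)$, and all lines of $W$ belong to a complex of degree at most $c(n)$.
\end{enumerate}
In particular, a non-parallelizable linear $(n+1)$-web that lies in no complex of degree at most $c(n)$ has a unique linearization.
\end{theorem}
{\it Proof:} Apply Theorem \ref{bounded} with $e=1$, and then Lemma \ref{complex}. \hfill $\Box$\\

By Examples \ref{cube} and \ref{inversion}, neither of the last two cases can be omitted. For generic congruences, the number needed for uniqueness does not grow with $n$.

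\begin{theorem}\label{three}
Consider three congruences of lines in $\C^n$, $n\ge3$, with independent directions, any two of which are bracket-generating. Every local biholomorphism taking their lines to lines is algebraic. If one of the congruences lies in no complex, the map is projective.
\end{theorem}
{\it Proof:} Each direction lies outside the span of the other two, so Theorem \ref{criterion} gives the first claim. The second follows from Lemma \ref{complex}. \hfill $\Box$\\

\noindent{\bf Remark.} In $\mathbb P^3$ two congruences are not enough. Send a point $P$ to the plane spanned by the two web lines through $P$. This map to the dual space takes both congruences to lines. If they lie in a non-special linear complex, the map is the null polarity of the complex and the plane field is non-integrable. Perturb the congruences so that they lie in no complex. The pair remains bracket-generating and the map remains a local biholomorphism. It is not projective: otherwise it would again be a null polarity, and the web would lie in a linear complex.

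\section{Webs of $2^n-1$ congruences}

Put $V=\C^n$, $n\ge 3$, and let $\partial$ be the standard flat connection. Its pull-back by a local biholomorphism $f$ is $\partial+\Gamma$, where $\Gamma=(df)^{-1}d^2f$. At each point, the map
$$
\Pi_f:\ v\mapsto\Gamma(v,v)\bmod v
$$
is a section of the twisted tangent bundle $\mathcal T(1)$ of $\mathbb P(V)$. It determines $\Gamma$ up to {\bf trace terms} $\lambda(a)b+\lambda(b)a$, $\lambda\in V^*$. Two maps $f,g$ differ by a projective transformation iff $\Pi_f\equiv\Pi_g$.

The zeros of $\Pi_f$ are the {\bf characteristic directions} of $f$. A line that $f$ takes to a line is characteristic at each of its points. We call $f$ {\bf non-degenerate} if all zeros of $\Pi_f$ are simple. Their number is then $c_{n-1}(\mathcal T(1))=2^n-1$.

\begin{definition}
A linear web is saturated if it has $2^n-1$ foliations and admits a non-degenerate linearization.
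\end{definition}

The cube web is saturated: for the map (\ref{Es}) one has $\Gamma(v,v)=s(v_1^2,\dots,v_n^2)$.

\begin{example}\label{quadratic}{\rm
Let $\Gamma_0$ be a quadratic map of $V$ defining a section with simple zeros, and put $f(x)=x+\frac12\Gamma_0(x,x)$. Then
$$f(x+tv)=f(x)+t\,df_x(v)+\tfrac12t^2d^2f(v,v).$$
So a line that is characteristic at one point is mapped into a line. Near the origin these lines form a saturated web.}
\end{example}

The following lemma is due to G\'omez-Mont and Kempf \cite{GK}. We recall its proof.

\begin{lemma}\label{determined}
Let $\Pi$ be a section of $\mathcal T(1)$ on $\mathbb P^m$, $m\ge2$, with simple zeros. Any section vanishing at these zeros is a multiple of $\Pi$.
\end{lemma}
{\it Proof:} Tensor the Koszul resolution of the ideal of the zeros with $\mathcal T(1)$. Since $H^0({\rm End}\,\mathcal T)=\C$, it suffices to check that
$$H^{j-1}(\Lambda^j\mathcal T^*\otimes\mathcal T(1-j))=0,\qquad 2\le j\le m.$$
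For $j<m$ this follows from the Euler sequence and Bott's formula. For $j=m$ the group is dual to $H^1(\mathcal T^*(m-1))=0$. \hfill $\Box$\\

Write $ab$ for $\Gamma(a,b)$. A third linearization will impose the following identity on this commutative product.

\begin{lemma}\label{algebra}
Suppose that the section $v\mapsto vv\bmod v$ has simple zeros, and that
\begin{equation}\label{identity}
a(bc)-b(ac)=\psi(a)bc-\psi(b)ac+\gamma(a,c)b-\gamma(b,c)a+m(a,b)c
\end{equation}
for a covector $\psi$ and a bilinear form $\gamma$, where $m(a,b)=\gamma(a,b)-\gamma(b,a)$. Then $\psi=0$. Moreover, there are vectors $v_0,\dots,v_n$ with zero sum such that any $n$ of them form a basis in which, up to trace terms, the product is $v_iv_j=\delta_{ij}v_i$.
\end{lemma}
{\it Proof:} {$\bullet$ \it A representation.} On $\widetilde V=V\oplus\C e$ define operators $A_a$, $a\in V$, by
$$
A_ae=a,\qquad A_ac=ac+\psi(a)c+\gamma(a,c)e\quad(c\in V).
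$$
By (\ref{identity}),
$$
[A_a,A_b]=\psi(a)A_b-\psi(b)A_a+m(a,b)\,{\rm Id}+S(a,b),
$$
where $S(a,b)e=0$ and $S(a,b)c=\nu(a,b,c)e$ for some trilinear form $\nu$. Let $\sum$ denote the cyclic sum over $a,b,c$. The Jacobi identity reads
$$
\sum[A_c,S(a,b)]=\mu\,{\rm Id}+2\sum\psi(a)S(b,c),\qquad \mu=2\sum\psi(a)m(b,c).
$$
Apply it to $w\in V$ modulo $e$, and to $e$:
$$
\sum\nu(a,b,w)\,c=\mu w,\qquad -\sum\nu(a,b,c)=\mu .
$$
Take $a,b,c$ independent. The first equation with $w=a,b,c$ shows that each of the three terms of the second sum equals $\mu$. Hence $\mu=0$, and then $\nu=0$. Therefore the trace-free parts $B_a$ of the $A_a$ satisfy
\begin{equation}\label{commutator}
[B_a,B_b]=\psi(a)B_b-\psi(b)B_a .
\end{equation}
Modulo $e$ we have $B_ae=a$, and our section is $v\mapsto B_v^2e \bmod\langle e,B_ve\rangle$.

\smallskip
{$\bullet$ \it Simple zeros.} We claim that
\begin{equation}\label{nonil}
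\text{no } v\ne0 \text{ has } \psi(v)=0,\ B_v \text{ nilpotent and } B_v^2e=0.
\end{equation}
Such a $v$ would be a zero of the section. The derivative there would be
$$a\mapsto(B_vB_a+B_aB_v)e\ \bmod\langle e,B_ve\rangle.$$
By (\ref{commutator}) this is the operator induced by $2B_v$ on $\widetilde V/\langle e,B_ve\rangle\cong V/\C v$. It is nilpotent, so the zero would not be simple.

\smallskip
{$\bullet$ \it Case $\psi\ne0$.} Let $H=\ker\psi$ and $\psi(h)=1$. The operators $B_a$, $a\in H$, commute. They are nilpotent, because $[B_h,B_a]=B_a$. Let $R$ be the unital algebra that they generate, taken modulo the annihilator of $e$. It is local, $\dim R\le n+1$, and $H$ embeds in its maximal ideal $\mathfrak m$.

If $\dim\mathfrak m^2\le n-2$, the quadratic equation $v^2=0$ in $R$ has a non-zero solution in the $(n-1)$-dimensional space $H$. Otherwise $\dim\mathfrak m=n$ and $\dim\mathfrak m/\mathfrak m^2=1$, so $R\cong\C[z]/(z^{n+1})$. Then the hyperplane $H\subset\mathfrak m$ contains a non-zero element of $\langle z^{n-1},z^n\rangle$, whose square is zero because $n\ge3$. Both alternatives contradict (\ref{nonil}).

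\smallskip
{$\bullet$ \it Case $\psi=0$.} All $B_a$ commute and $e$ is a cyclic vector for them. So the unital algebra $R$ that they generate has dimension $n+1$ and equals $\C\,{\rm Id}\oplus\{B_a\}$. A nilpotent element of $R$ is trace-free, hence is one of the $B_a$. By (\ref{nonil}), $R$ has no non-zero element of square zero. Thus $R\cong\C^{n+1}$.

Under the identification $V=R/\C\,{\rm Id}$, our section is induced by squaring in $R$. The images of the primitive idempotents are the required vectors. \hfill $\Box$

\begin{theorem}\label{two}
Let $W$ be a saturated web in $\C^n$, $n\ge3$. Then either $W$ has exactly two linearizations, or near a general point it is equivalent to the cube web. The linearizations of the cube web are exactly the maps $E_s$, $s\in\C$. The first case occurs for every $n\ge 3$.
\end{theorem}
{\it Proof:} Let $f$ be a non-degenerate linearization, with tensor $\Gamma$. Suppose $g$ is a linearization different from $f$ and from the identity. By Lemma \ref{determined}, $\Pi_g=r\Pi_f$ for a function $r$. Near a general point $r\ne0,1$.

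Since $\partial+\Gamma$ is flat, the curvature of $\partial+r\Gamma$ is
$$
dr(a)\,bc-dr(b)\,ac+(r^2-r)\bigl(a(bc)-b(ac)\bigr).
$$
On the other hand, this connection is obtained from a flat torsion-free connection $\nabla$ by adding trace terms with some 1-form $\lambda$. Hence its curvature equals
$$
P(a,c)b-P(b,c)a+(P(a,b)-P(b,a))c,\qquad P=\nabla\lambda-\lambda\otimes\lambda .
$$
Comparing the two expressions gives (\ref{identity}). Lemma \ref{algebra} provides vector fields $v_0,\dots,v_n$. They are locally holomorphic, since the idempotents in its proof are. They are characteristic, hence tangent to an $(n+1)$-subweb $W_0$ of $W$.

\smallskip
{$\bullet$ \it Planes.} Change $\Gamma$ by trace terms to $\Gamma'$ with $\Gamma'(v_i,v_j)=\delta_{ij}v_i$ for $i,j\ge1$. This product is associative, and $\partial+\Gamma'$ differs from a flat connection by trace terms. The curvature formula therefore gives
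$$(\partial_a\Gamma')(b,c)-(\partial_b\Gamma')(a,c)\in\langle a,b,c\rangle .$$
Put $a=v_i$ and $b=c=v_j$ with $i\ne j$. Modulo $v_i,v_j$ the first term is $\partial_{v_i}v_j$ and the second is zero. Thus
\begin{equation}\label{planes}
\partial_{v_i}v_j\in\langle v_i,v_j\rangle .
\end{equation}
Any index can play the role of 0, so (\ref{planes}) holds for all pairs.

By Lemma \ref{determined}, the flat connection of any linearization of $W$ differs from $\partial$ by a multiple of $\Gamma'$ and by trace terms. Neither affects (\ref{planes}). So (\ref{planes}) holds in every linearization.

\smallskip
{$\bullet$ \it Pencils.} Fix a linearization and an index $j$. As the trajectories of $v_j$ are straight, $a\mapsto\partial_av_j$ induces an operator on $V/\C v_j$. By (\ref{planes}) it has $n$ eigenvectors in general position in this $(n-1)$-dimensional space, so it is scalar.

Write the congruence as $t\mapsto(t,a+t\,b(a))$, $a\in\C^{n-1}$. Then $db=\rho\,da$ for a function $\rho$, which is constant because $n-1\ge2$. So all lines of the congruence pass through one point $p_j\in\mathbb P^n$.

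\smallskip
{$\bullet$ \it Normal form.} By a projective transformation, send $p_1,\dots,p_n$ to the points at infinity of the coordinate axes. We may also arrange that $p_0$ is the origin or the point at infinity in the direction $(1,\dots,1)$. Then $W_0$ becomes parallel in the coordinates $u_i=\log x_i$ or $u_i=x_i$, respectively.

Two such coordinate systems are related by $\tilde u_i=h_i(u_i)$ with $h_1'=\dots=h_n'$. So they differ by a homothety and a translation. Consequently, in one fixed system $u$, every linearization of $W$ is one of the $E_s$. This applies to the identity and to $f$. The characteristic directions of the transition between two distinct maps $E_s$ are those of the cube web. Hence $W$ is the cube web, and its linearizations are as claimed.

\smallskip
{$\bullet$ \it Existence.} By Lemma \ref{determined}, the sections whose zeros form the configuration of the cube web make up one $GL(V)$-orbit. Its dimension is at most $n^2$, which is less than $\dim H^0(\mathcal T(1))=\frac12n(n+2)(n-1)$. Take $\Gamma_0$ in Example \ref{quadratic} outside the closure of this orbit. The resulting web has exactly two linearizations. \hfill $\Box$\\

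In dimension three the hypothesis can be read off the web directions.

\begin{corollary}
Let $W$ be a curvilinear 7-web in $\C^3$ such that no three of its directions are coplanar and no six lie on a quadratic cone. Then $W$ has at most two linearizations, and this bound is attained. An 8-web containing $W$ has at most one.
\end{corollary}
{\it Proof:} Consider a non-zero section of $\mathcal T(1)$ on $\mathbb P^2$ vanishing at the seven directions. Suppose its zero scheme has a divisorial part, of degree $e$. Dividing by its equation gives a section of $\mathcal T(1-e)$ with isolated zeros. So either $e=1$ and there are at most three further zeros, or $e=2$ and there is one. Both cases are excluded by the hypothesis. Hence the seven directions are all the zeros, and they are simple.

It follows that if $W$ has two linearizations, then it is saturated and no eighth foliation is linear in both. It is not the cube web, which has coplanar triples of directions. Theorem \ref{two} gives the bound.

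Finally, any seven directions are zeros of a non-zero section, since $\dim H^0(\mathcal T(1))=15>14$. So Example \ref{quadratic} attains the bound. \hfill $\Box$

\section{Concluding remarks}

\subsection{The planar case}
The assumption $n\ge3$ is essential for our method. In the plane the distributions $H_{ij}$ are line fields and are always integrable, so no proper subweb spans a bracket-generating hyperplane. The arguments above say nothing about Gronwall's original conjecture.

\subsection{The algebraic exceptions}
Theorem \ref{gronwall} confines the non-projective equivalences of non-parallelizable webs to algebraic maps of bounded degree, but it does not list them. Our proof gives no explicit value of $c(n)$. We also do not have a list of the saturated webs with exactly two linearizations.

\end{document}
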